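\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ft}{\mathbb{F}_{2}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vcd}{\mathrm{vcd}_{2}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Nis}{\mathrm{Nis}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prelim}[theorem]{}

\begin{document}

\title[The homotopy fixed point theorem]{The homotopy fixed point theorem in Hermitian $K$-theory from a single differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berrick, Karoubi, Schlichting and {\O}stv{\ae}r that Hermitian $K$-theory agrees $2$-adically with the homotopy fixed points of $K$-theory, for all the schemes they consider. Over a field, we apply the Tate construction to the motivic filtration of $K$-theory. The resulting spectral sequence is determined by one differential, which comes from the sphere spectrum, and it converges to the completed Witt ring. A continuity argument then gives the theorem for schemes. As applications we recover its integral form and the Hermitian Quillen--Lichtenbaum theorem.
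\end{abstract}

\maketitle

\section{Introduction}

Real topological $K$-theory is recovered from the complex theory by taking homotopy fixed points for conjugation, $KO\simeq KU^{hC_{2}}$. Behind this equivalence lies a very short calculation, which is clearest for the Tate spectrum $ku^{tC_{2}}$ of connective $K$-theory. The Postnikov filtration gives a spectral sequence that starts from $\Ft[\theta,u^{\pm1}]$, with $\theta$ of degree $1$ and $u$ of degree $2$. The Hopf map forces a differential $u\mapsto\theta$, and what remains is
\begin{equation}\label{eq:ku}
\pi_{*}ku^{tC_{2}}=\Ft[u^{\pm2}];
\end{equation}
compare \cite{Dug}. This ring is also the $L$-theory of the field $\mathbb{C}$.

In algebra, the duality on vector bundles plays the part of conjugation, and Hermitian $K$-theory $GW$ that of $KO$. Thomason \cite{Tho} asked when the map $GW\to K^{hC_{2}}$ is an equivalence, and Williams \cite{Wil} conjectured that it is one after $2$-adic completion. Under a finiteness condition on cohomological dimension, this was proved for fields of characteristic $0$ by Hu, Kriz and Ormsby \cite{HKO}, who used equivariant motivic homotopy theory. Berrick, Karoubi, Schlichting and {\O}stv{\ae}r \cite{BKSO} extended their result to noetherian schemes on which $2$ is invertible. The extension goes through a lift to characteristic $0$, Bott elements and \'etale Hermitian $K$-theory, and is proved jointly with the Hermitian Quillen--Lichtenbaum conjecture.

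Later work has used the slice filtration. R\"ondigs and {\O}stv{\ae}r \cite{RO16} determined the slices of Hermitian $K$-theory, of Witt theory and of the homotopy fixed points of $K$-theory. They expressed the first differentials by motivic Steenrod operations and calculated the slice spectral sequence of Witt theory. The homotopy fixed points were identified with an $\eta$-completion in \cite{RSO} and \cite{Hea}. The shortest earlier proof for fields that we know is that of Bachmann and Hopkins \cite[Appendix A]{BH}. It combines the calculation of \cite{RO16} with the slice convergence theorem of \cite{BEO}.

In this paper we show that the calculation \eqref{eq:ku} can be repeated over any field $k$ of characteristic $\neq2$. We replace the Postnikov filtration by the motivic filtration of $K(k)$. The only change is that the coefficients $\Ft$ become $K^{M}_{*}(k)/2$. The differential is again $u\mapsto\theta$, and the abutment is the completion of the Witt ring at its fundamental ideal.

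Our spectral sequence is a close relative of the one in \cite{RO16} and has the same second page. The simplification comes from filtering $K$-theory before taking the Tate construction, and from using products. The first page is then generated in weights $0$ and $1$, so that the differential can be read off from $K_{0}$ and $K_{1}$. Convergence follows from connectivity. Like the earlier proofs, ours relies on Voevodsky's theorem \cite{Voe} on mod $2$ motivic cohomology. Beyond that theorem it needs no motivic Steenrod operations, and it needs neither a motivic spectrum for Hermitian $K$-theory nor a slice convergence theorem. Milnor's conjecture on quadratic forms, proved in \cite{OVV}, is a by-product.

To pass from fields to schemes we use Nisnevich descent and rigidity, as in \cite{TT} and \cite{BKSO}. The obstacle noted in \cite{BKSO} is that homotopy fixed points need not commute with stalks. We remove it by replacing $K$-theory with a spectrum that is uniformly bounded above and has the same Tate construction. Boundedness arguments of this kind are familiar from work on \'etale $K$-theory; see for instance \cite{CM}.

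\section{Statement of results}

For a field $k$, let $\vcd(k)$ be the mod $2$ Galois cohomological dimension of $k(\sqrt{-1})$. For a scheme $X$, let $\vcd(X)$ be the supremum of these numbers over the residue fields of $X$. We adopt the terminology of \cite{BKSO}.

\begin{definition}
A \emph{QL scheme} is a noetherian $\Z[\frac12]$-scheme $X$ of finite Krull dimension that has an ample family of line bundles and satisfies $\vcd(X)<\infty$.
\end{definition}

Fix an integer $n$ and a line bundle $\cL$ on $X$. The duality $\mathrm{Hom}(-,\cL[n])$ defines a Grothendieck--Witt spectrum $GW^{[n]}(X,\cL)$ and an action of $C_{2}$ on the connective $K$-theory spectrum of $X$. We write $K^{[n]}(X,\cL)$ for $K$-theory with this action. There is a comparison map \cite[\S7]{Sch}
\begin{equation}\label{eq:comparison}
GW^{[n]}(X,\cL)\longrightarrow K^{[n]}(X,\cL)^{hC_{2}}.
\end{equation}
Our object is to prove the following result, which is \cite[Theorem 2.2]{BKSO}.

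\begin{theorem}[Homotopy Fixed Point Theorem]\label{thm:main}
For every QL scheme $X$, every $n$ and $\cL$, and every $\nu\geq1$, the map \eqref{eq:comparison} is an equivalence mod $2^{\nu}$.
\end{theorem}

It rests on a calculation for fields that requires no finiteness hypothesis. Let $W(k)$ be the Witt ring of $k$, let $I$ be its fundamental ideal, and put $\widehat{W}(k)=\lim_{q}W(k)/I^{q}$. The $L$-theory spectrum of $k$ has homotopy ring $W(k)[t^{\pm1}]$ with $t$ of degree $4$.

\begin{theorem}\label{thm:field}
Let $k$ be any field of characteristic $\neq2$. The map $L(k)\to K(k)^{tC_{2}}$ induces an isomorphism
\[
\widehat{W}(k)[t^{\pm1}]\overset{\cong}{\longrightarrow}\pi_{*}K(k)^{tC_{2}}.
\]
Moreover, Milnor's map $K^{M}_{q}(k)/2\to I^{q}/I^{q+1}$ is bijective for every $q$.
\end{theorem}

Both theorems are proved in Section \ref{sec:proofs}. In Section \ref{sec:applications} we deduce the other two principal theorems of \cite{BKSO}.

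\section{Preliminaries}

This section lists the known results that we use. We put $\ell=2^{\nu}$ and write $Y/\ell$ for the reduction of a spectrum $Y$ mod $\ell$. We usually omit $n$ and $\cL$ from the notation. For rings, the duality is the standard one, with $n=0$ and $\cL=\mathcal{O}$.

The Nisnevich and \'etale sites of a QL scheme $X$ are taken to consist of the separated \'etale $X$-schemes $U$ of finite type. Each such $U$ is quasi-affine over $X$. It is therefore a QL scheme, and $\vcd(U)\leq\vcd(X)$.

\begin{prelim}\label{pre:fiber}
\textbf{The fiber of the comparison map.} Let $\cF(X)$ be the homotopy fiber of \eqref{eq:comparison}.
\begin{enumerate}
\item By \cite[Proposition 7.2, Theorem 7.6]{Sch}, there is a homotopy cartesian square
\[
\begin{array}{ccc}
GW^{[n]}(X,\cL)&\longrightarrow&L^{[n]}(X,\cL)\\
\downarrow&&\downarrow\\
K^{[n]}(X,\cL)^{hC_{2}}&\longrightarrow&K^{[n]}(X,\cL)^{tC_{2}},
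\end{array}
\]
and $\pi_{i}L^{[n]}$ is Balmer's Witt group $W^{n-i}$. Thus $\cF$ is also the fiber of $L\to K^{tC_{2}}$. The right column is obtained from the left by inverting a class in $GW^{[-1]}_{-1}(\Z[\frac12])$, so a change of $n$ only shifts $\cF$. For $n=0$ and $\cL=\mathcal{O}$ the maps in the square are ring maps, and in general they are module maps; see \cite[Remark 7.7]{Sch}, and \cite{CDH} for coherent versions.

\item $\cF$ is also the fiber of the map $\mathbb{G}W\to\mathbb{K}^{hC_{2}}$ of non-connective theories \cite[Theorem 8.14]{Sch}. Both $\mathbb{G}W$ and $\mathbb{K}$ satisfy Nisnevich descent \cite[Theorem 9.7]{Sch}, \cite[Theorem 10.8]{TT}, and hence so does $\cF$. Since $X$ is noetherian of finite dimension, $\cF/\ell$ vanishes if its Nisnevich stalks do.

\item $K$ and $L$ commute with filtered colimits of rings. Let $R$ be a Henselian local $\Z[\frac12]$-algebra with residue field $k$. Then $K(R)/\ell\to K(k)/\ell$ is an equivalence \cite{Gab}. So is $L(R)\to L(k)$, because $W(R)\cong W(k)$ \cite[Satz 3.3]{Kne69} and the groups $W^{i}$ of a local $\Z[\frac12]$-algebra vanish for $4\nmid i$ \cite{Bal}.
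\end{enumerate}
\end{prelim}

\begin{prelim}\label{pre:motivic}
\textbf{The motivic filtration.} Let $k$ be a field of characteristic $\neq2$, and put $M_{*}=K^{M}_{*}(k)/2$. The motivic spectral sequence comes from a multiplicative filtration
\[
K(k)=F^{0}\longleftarrow F^{1}\longleftarrow F^{2}\longleftarrow\cdots
\]
whose layers $A^{q}=F^{q}/F^{q+1}$ satisfy $\pi_{j}A^{q}=H^{2q-j}(k,\Z(q))$, compatibly with products. See \cite{FS}, \cite{Lev} and \cite{Pel}, or \cite[Theorem 1.1]{BEM} for a convenient summary. We call $q$ the \emph{weight}. Three properties are needed.
\begin{enumerate}
\item $F^{q}$ is $q$-connective, $A^{0}=H\Z$ and $A^{1}=\Sigma Hk^{\times}$. In particular, $F^{0}/F^{2}$ is the Postnikov truncation $K(k)_{\leq1}$.

\item Put $\bar{A}^{*}=A^{*}\wedge_{H\Z}H\Ft$. By Voevodsky's theorem \cite{Voe},
\[
\pi_{*}\bar{A}^{*}=M_{*}[\tau],
\]
where $M_{q}$ has weight $q$ and degree $q$, and $\tau$ has weight $1$ and degree $2$. Also $M_{*}\cong H^{*}_{\et}(k,\Z/2)$.

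\item $F^{\bullet}$ is a filtered commutative ring spectrum with $C_{2}$-action, and the action on $F^{0}$ is the duality.
\end{enumerate}
Property (3) holds because the filtration is functorial. In detail, let $k_{0}$ be the prime field of $k$. Duality commutes with tensor products of vector bundles. Hence $K$ is a commutative algebra with $C_{2}$-action in the $\infty$-category of $\mathbb{A}^{1}$-invariant Nisnevich sheaves of spectra on smooth $k_{0}$-schemes. The slice tower $f_{\bullet}$ is a lax symmetric monoidal functor on this category, since a product of a $p$-effective and a $q$-effective object is $(p+q)$-effective. So $f_{\bullet}K$ inherits both the product and the action. It is the motivic filtration by \cite[Theorems 6.4.2, 7.1.1, 9.0.3]{Lev}. We obtain $F^{\bullet}$ by evaluating it on $k$, which is a filtered colimit of smooth $k_{0}$-algebras.

The action is trivial on $K_{0}(k)=\Z$ and is inversion on $K_{1}(k)=k^{\times}$. We need no description of it in higher weights.
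\end{prelim}

\begin{prelim}\label{pre:periodic}
\textbf{Periodic $K$-theory.} Let $Y\mapsto Y_{KU}$ denote Bousfield localization of spectra at $KU$. It commutes with colimits \cite{Bou}. Define $P$ and $Z$ by the fiber sequence of spectra with $C_{2}$-action
\[
Z(X)\longrightarrow K(X)/\ell\longrightarrow P(X)=K(X)_{KU}/\ell .
\]
\begin{enumerate}
\item If $X$ is a QL scheme, then $\pi_{i}Z(X)=0$ for $i>\vcd(X)$. This is a weak form of the Quillen--Lichtenbaum conjecture for $K$-theory, proved by Rosenschon and {\O}stv{\ae}r \cite{RO05}; see also \cite[Theorems 1.1, 1.2]{CM}.

\item For every spectrum $Y$ with $C_{2}$-action, $(Y_{KU}/\ell)^{tC_{2}}\simeq\ast$. Indeed, this spectrum is local for the first Morava $K$-theory at $2$, and it is acyclic for that theory by Tate vanishing \cite{HS}, \cite{Kuh}.
\end{enumerate}
\end{prelim}

\section{Proofs}\label{sec:proofs}

Until the proof of Theorem \ref{thm:main}, we work over a field $k$ of characteristic $\neq2$. The Tate construction is exact and lax symmetric monoidal \cite[Theorem I.3.1]{NS}. Therefore the spectra $T^{q}=(F^{q})^{tC_{2}}$ form a multiplicative filtration of $K(k)^{tC_{2}}$. It has a multiplicative spectral sequence
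\begin{equation}\label{eq:ss}
E_{1}^{q,j}=\pi_{j}(A^{q})^{tC_{2}},\qquad d_{r}\colon E_{r}^{q,j}\longrightarrow E_{r}^{q+r,j-1}.
\end{equation}

In weight $0$ we have $E_{1}^{0,*}=\hat{H}^{-*}(C_{2},\Z)=\Ft[u^{\pm1}]$, with $u$ of degree $2$. So $E_{1}$ is a commutative $\Ft[u^{\pm1}]$-algebra. In weight $1$ we have $E_{1}^{1,j}=\hat{H}^{1-j}(C_{2},k^{\times})$. As the action is inversion, this gives
\[
E_{1}^{1,0}=k^{\times}/k^{\times2},\qquad E_{1}^{1,1}=\{\pm1\}.
\]
We write $[a]\in E_{1}^{1,0}$ for the class of $a\in k^{\times}$, and $\theta$ for the nonzero element of $E_{1}^{1,1}$.

\begin{lemma}\label{lem:low}
\begin{enumerate}
\item $d_{1}u=\theta$.
\item The image in $\pi_{0}T^{0}$ of $\langle1,-a\rangle\in W(k)$ lifts to an element $e_{a}\in\pi_{0}T^{1}$ that maps to $[a]$. In particular, $[a]$ is a permanent cycle.
\item $[a][1-a]=0$ in $E_{1}^{2,0}$ for $a\neq0,1$.
\end{enumerate}
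\end{lemma}

\begin{proof}
(1) The unit $S^{0}\to K(k)$ is equivariant for the trivial action on the sphere spectrum. It is an isomorphism on $\pi_{0}$, and it sends the Hopf map to the determinant $-1\in K_{1}(k)$ of a transposition. The first $k$-invariant of $S^{0}$ is reduction mod $2$ followed by $Sq^{2}$. Comparing $(S^{0})_{\leq1}$ with $K(k)_{\leq1}=F^{0}/F^{2}$, we see that $d_{1}\colon E_{1}^{0,-2}\to E_{1}^{1,-3}$ is the composite
\[
H^{2}(C_{2},\Z)\longrightarrow H^{2}(C_{2},\Z/2)\overset{Sq^{2}}{\longrightarrow}H^{4}(C_{2},\Z/2)\longrightarrow H^{4}(C_{2},k^{\times}).
\]
All three maps are isomorphisms of groups of order $2$. Thus $u^{-2}d_{1}u=d_{1}(u^{-1})$ is nonzero, and so $d_{1}u=\theta$.

(2) Identify $Bk^{\times}$ with the groupoid of one-dimensional vector spaces. The map $V\mapsto V-1$ is an equivariant equivalence from $Bk^{\times}$ to the zero component of $\Omega^{\infty}K(k)_{\leq1}$, which is $\Omega^{\infty}A^{1}$. A homotopy fixed point of $Bk^{\times}$ is a one-dimensional form, and $\langle a\rangle$ corresponds to the class of $a$ in
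\[
\pi_{0}(Bk^{\times})^{hC_{2}}=H^{1}(C_{2},k^{\times})=k^{\times}/k^{\times2}.
\]
Hence the rank zero class $1-\langle a\rangle\in\pi_{0}K(k)^{hC_{2}}$ lifts to $\pi_{0}(F^{1})^{hC_{2}}$, and the lift maps to the class of $a$ in $\pi_{0}(A^{1})^{hC_{2}}$. Now pass to Tate spectra, and note that $1-\langle a\rangle=\langle1,-a\rangle$ in $W(k)$.

(3) In the exact sequence
\[
E_{1}^{0,2}\overset{d_{1}}{\longrightarrow}E_{1}^{1,1}\longrightarrow\pi_{1}(T^{0}/T^{2})\longrightarrow E_{1}^{0,1}=0,
\]
the first map is onto by (1). So $\pi_{1}(T^{0}/T^{2})=0$, and $\pi_{0}T^{2}\to\pi_{0}T^{0}$ is injective. This map sends $e_{a}e_{1-a}$ to the image of $\langle1,-a\rangle\langle1,a-1\rangle$, which is zero in $W(k)$. Hence $e_{a}e_{1-a}=0$, and (3) follows.
\end{proof}

By part (3), the rule $\{a\}\mapsto[a]$ defines a ring homomorphism $M_{*}\to E_{1}^{*,0}$.

\begin{lemma}\label{lem:E1}
The resulting map $M_{*}[\theta,u^{\pm1}]\to E_{1}$ is an isomorphism.
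\end{lemma}

\begin{proof}
We first extend scalars. The ring $\pi_{*}H\Ft^{tC_{2}}=\Ft[x^{\pm1}]$, with $x$ of degree $1$, is free over $\Ft[u^{\pm1}]$ on $1$ and $x$, and $u=x^{2}$. Since $H\Ft$ is a finite $H\Z$-module with trivial action, we have
\[
(\bar{A}^{*})^{tC_{2}}\simeq(A^{*})^{tC_{2}}\wedge_{H\Z^{tC_{2}}}H\Ft^{tC_{2}}.
\]
The homotopy ring of this spectrum is therefore
\[
\bar{E}=E_{1}\otimes_{\Ft[u^{\pm1}]}\Ft[x^{\pm1}]=E_{1}\oplus xE_{1}.
\]
It suffices to show that $M_{*}[\theta,x^{\pm1}]\to\bar{E}$ is an isomorphism.

The group $C_{2}$ acts trivially on $\pi_{*}\bar{A}^{*}=M_{*}[\tau]$, because it fixes the generators $\{a\}$ and $\tau$. The Postnikov filtration of $\bar{A}^{*}$ is finite in each weight. It gives a multiplicative spectral sequence
\begin{equation}\label{eq:aux}
\hat{H}^{*}(C_{2},M_{*}[\tau])=M_{*}[\tau,x^{\pm1}]\Longrightarrow\bar{E}.
\end{equation}
In weight $1$, this filtration is the fiber sequence $\Sigma^{2}H\Ft\to\bar{A}^{1}\to\Sigma HM_{1}$. The induced map $E_{1}^{1,*}\to\pi_{*}(\Sigma HM_{1})^{tC_{2}}$ is the map on Tate cohomology given by $k^{\times}\to k^{\times}/k^{\times2}$. It sends $[a]$ to $x^{-1}\{a\}$ and $\theta$ to $\{-1\}$. Consequently the element
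\[
\theta'=\theta+x[-1]\in\bar{E}
\]
maps to zero. It is nonzero, since the sum $E_{1}\oplus xE_{1}$ is direct. So it is detected in \eqref{eq:aux} by $x^{-1}\tau$, the only possible class.

Thus $\{a\}$, $\tau$ and $x^{\pm1}$ are permanent cycles, and \eqref{eq:aux} degenerates. Filter each weight of $M_{*}[\theta',x^{\pm1}]$ by the powers of $\theta'$. The map $M_{*}[\theta',x^{\pm1}]\to\bar{E}$ is then an isomorphism on associated graded groups, hence an isomorphism. Finally, $M_{*}[\theta',x^{\pm1}]=M_{*}[\theta,x^{\pm1}]$ by a change of variable.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:field}.}
By Lemma \ref{lem:low}, the derivation $d_{1}$ vanishes on $M_{*}$ and on $\theta=d_{1}u$. By Lemma \ref{lem:E1} it is therefore $\theta\,\partial/\partial u$, and
\[
E_{2}=M_{*}[u^{\pm2}].
\]
This ring is concentrated in degrees divisible by $4$, so $E_{2}=E_{\infty}$.

Since $F^{q}$ is $q$-connective, both $\lim_{q}(F^{q})^{hC_{2}}=(\lim_{q}F^{q})^{hC_{2}}$ and $\lim_{q}(F^{q})_{hC_{2}}$ are contractible. Hence so is $\lim_{q}T^{q}$. Thus \eqref{eq:ss} converges conditionally, and because it degenerates, it converges strongly \cite[Theorem 7.1]{Boa}. It follows that $\pi_{j}T^{0}=0$ for $4\nmid j$, and that $\pi_{0}T^{0}$ has a complete and separated multiplicative filtration with associated graded ring $M_{*}$.

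By Lemma \ref{lem:low}(2), the ring map $W(k)\to\pi_{0}T^{0}$ carries $I^{q}$ into filtration $q$. By the same lemma, the composite
\[
M_{q}\longrightarrow I^{q}/I^{q+1}\longrightarrow E_{\infty}^{q,0}=M_{q}
\]
is the identity. Here the first arrow is Milnor's map \cite{Mil}, which sends $\{a_{1},\dots,a_{q}\}$ to the Pfister form $\prod_{i}\langle1,-a_{i}\rangle$. It is onto, since these forms generate $I^{q}$. So both arrows are isomorphisms, and $\pi_{0}T^{0}\cong\widehat{W}(k)$. Multiplication by the unit $t$ gives the remaining degrees.\hfill$\Box$\medskip

We now compare the $I$-adic and $2$-adic topologies. The argument is classical. It uses the Arason--Pfister theorem $\bigcap_{q}I^{q}=0$ and the basic theory of Pfister forms, for which see \cite[Chapter X]{Lam}.

\begin{lemma}\label{lem:fields}
If $\vcd(k)<\infty$, then $\cF(k)/\ell\simeq\ast$.
\end{lemma}

\begin{proof}
The map $W(k)\to\widehat{W}(k)$ is injective by the Arason--Pfister theorem. By Theorem \ref{thm:field}, it remains to show that its cokernel is uniquely $2$-divisible.

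Let $k'=k(\sqrt{-1})$ and $q>\vcd(k)$. For both $k$ and $k'$, Theorem \ref{thm:field} and \ref{pre:motivic}(2) identify $I^{q}/I^{q+1}$ with $H^{q}_{\et}(-,\Z/2)$. Hence $I^{q}(k')=\bigcap_{m}I^{m}(k')=0$. If $k=k'$ we are done. Otherwise, the exact sequence
\[
0=H^{q}_{\et}(k',\Z/2)\longrightarrow H^{q}_{\et}(k,\Z/2)\overset{\{-1\}}{\longrightarrow}H^{q+1}_{\et}(k,\Z/2)
\]
shows that $2=\langle1,1\rangle$ maps $I^{q}/I^{q+1}$ injectively to $I^{q+1}/I^{q+2}$. As this holds for all $q>\vcd(k)$, the group $I^{q}$ has no $2$-torsion. Moreover, an anisotropic $(q+1)$-fold Pfister form over $k$ becomes hyperbolic over $k'$. It is therefore the product of $\langle1,1\rangle$ and a $q$-fold Pfister form, and so $I^{q+1}=2I^{q}$.

Put $J=I^{q}$. We have shown that $\widehat{W}(k)/W(k)=(\lim_{m}J/2^{m}J)/J$. This group is uniquely $2$-divisible because $J$ has no $2$-torsion.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
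By \ref{pre:fiber}(2), it suffices to show that the Nisnevich stalks of $\cF/\ell$ vanish. Let $y$ be a point of an \'etale $X$-scheme, with Henselian local ring $R$ and residue field $k$. Write $R=\colim_{\alpha}R_{\alpha}$, where the $\mathrm{Spec}(R_{\alpha})$ are affine Nisnevich neighborhoods of $y$. The line bundle $\cL$ is trivial near $y$, so by \ref{pre:fiber}(1) we may assume that $\cL=\mathcal{O}$ and $n=0$.

By \ref{pre:periodic}(2), the map $Z^{tC_{2}}\to K^{tC_{2}}/\ell$ is an equivalence on every ring. The functor $Z$ commutes with filtered colimits. By \ref{pre:periodic}(1), all the spectra $Z(R_{\alpha})$ have trivial homotopy above degree $\vcd(X)$. Homotopy orbits commute with all colimits, and homotopy fixed points commute with filtered colimits of spectra that are uniformly bounded above. Hence
\[
\colim_{\alpha}K(R_{\alpha})^{tC_{2}}/\ell\simeq\colim_{\alpha}Z(R_{\alpha})^{tC_{2}}\simeq Z(R)^{tC_{2}}\simeq K(R)^{tC_{2}}/\ell .
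\]
Since $L$ also commutes with filtered colimits, the stalk of $\cF/\ell$ at $y$ is $\cF(R)/\ell$. By \ref{pre:fiber}(3) this is $\cF(k)/\ell$, which is contractible by Lemma \ref{lem:fields}.\hfill$\Box$

\begin{remark}
The maps $L\to K^{tC_{2}}$ and $\mathbb{G}W\to\mathbb{K}^{hC_{2}}$ also have fiber $\cF$. They too are therefore $2$-adic equivalences on QL schemes, as in \cite[Corollaries 2.5, 2.6]{BKSO}.
\end{remark}

\section{Applications}\label{sec:applications}

Theorem \ref{thm:field} determines exactly when the comparison map is an equivalence for an arbitrary field $k$ of characteristic $\neq2$. The group $\pi_{j}\cF(k)$ is $\widehat{W}(k)/W(k)$ for $j\equiv3\pmod 4$, and is zero otherwise. So \eqref{eq:comparison} is a $2$-adic equivalence if and only if this quotient is uniquely $2$-divisible. It is an integral equivalence if and only if $W(k)$ is $I$-adically complete.

For schemes we recover \cite[Theorem 2.4]{BKSO}, by the deduction given there.

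\begin{theorem}[Integral Homotopy Fixed Point Theorem]
Let $X$ be a QL scheme with no formally real residue field. Then \eqref{eq:comparison} is an equivalence.
\end{theorem}

\begin{proof}
Under this hypothesis a power of $2$ annihilates $W(X)$, by a theorem of Knebusch \cite[Theorem 3, p.~189]{Kne77}. The groups $\pi_{*}\cF(X)$ are $W(X)$-modules, and $2$ acts invertibly on them by Theorem \ref{thm:main}. Hence they vanish.
\end{proof}

The Hermitian Quillen--Lichtenbaum theorem \cite[Theorem 2.7]{BKSO} played no part in Section \ref{sec:proofs}, and it now follows from its counterpart in $K$-theory. We use two further facts about the functors of \ref{pre:periodic}.
\begin{enumerate}
\item[(a)] On a QL scheme, $P$ satisfies \'etale hyperdescent \cite{RO05}, \cite{CM}.
\item[(b)] For a field $k$ of characteristic $\neq2$, one has $\pi_{i}Z(k)=0$ for $i\geq\vcd(k)-2$ \cite[\S5]{RO05}.
\end{enumerate}
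Superscripts $\Nis$ and $\et$ denote globally fibrant replacement for the respective topologies. The next lemma extends (b) to schemes. It is not new, and its proof follows that of \cite[Theorem 3.7]{BKSO}.

\begin{lemma}\label{lem:range}
If $X$ is a QL scheme and $d=\vcd(X)$, then $\pi_{i}Z(X)=0$ for $i\geq d-2$.
\end{lemma}

\begin{proof}
By (b) and rigidity, the Nisnevich stalks of $Z$ vanish in degrees $\geq d-2$. Hence so does $Z^{\Nis}(X)$. By (a), the fiber of $Z(X)\to Z^{\Nis}(X)$ is $N/\ell$, where $N$ is the fiber of $K(X)\to K^{\Nis}(X)$. We must show that $N/\ell$ vanishes in degrees $\geq d-2$.

By \cite[Theorem 10.8]{TT}, the sheaf $K^{\Nis}$ is the connective cover of the sheaf $\mathbb{K}$. So $N$ is concentrated in degrees $\leq-2$, and $\pi_{-2}N=\pi_{-1}K^{\Nis}(X)$. This settles the case $d\geq2$.

For the remaining cases, note that $\dim X\leq d$. Indeed, an immediate specialization of points lowers $\vcd$ by at least one, by the Krull--Akizuki theorem and \cite[II.4.3]{Ser}. If $d=0$, then $\dim X=0$ and $N\simeq\ast$. If $d=1$, then $\pi_{-2}N=H^{1}_{\Nis}(X,\Z)$ is torsion free, so $\pi_{-1}(N/\ell)=0$.
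\end{proof}

\begin{theorem}[Hermitian Quillen--Lichtenbaum]
For a QL scheme $X$, the map
\[
GW^{[n]}(X,\cL)/\ell\longrightarrow(GW^{[n]}(-,\cL)/\ell)^{\et}(X)
\]
is bijective on $\pi_{i}$ for $i>\vcd(X)-2$, and injective for $i=\vcd(X)-2$.
\end{theorem}

\begin{proof}
Put $d=\vcd(X)$. Theorem \ref{thm:main} gives a fiber sequence
\[
Z^{hC_{2}}\longrightarrow GW/\ell\longrightarrow P^{hC_{2}}
\]
of presheaves on the \'etale site of $X$. The last term satisfies hyperdescent, by (a). So the fiber of the map in the theorem is that of $Z(X)^{hC_{2}}\to(Z^{hC_{2}})^{\et}(X)$.

The source vanishes in degrees $\geq d-2$ by Lemma \ref{lem:range}. Since $Z$ is uniformly bounded above, the \'etale stalks of $Z^{hC_{2}}$ are the spectra $Z(R)^{hC_{2}}$ with $R$ strictly Henselian. By rigidity and (b) these vanish in degrees $\geq-2$, and hence so does the target. The fiber therefore vanishes in degrees $\geq d-2$.
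\end{proof}

\end{document}
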